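\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Frequency mismatch in Huygens' experiment: When is anti-phase synchronization certain?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1665 Huygens saw two clocks on a common beam settle into opposite swings, however he started them. Experiments and simulations by Yang \emph{et al.} suggest that a small frequency mismatch can produce this certainty, by enlarging the basin of anti-phase synchronization (APS) at the expense of in-phase synchronization (IPS). Here we analyze their model for weakly damped clocks with small swings and short escapement pulses. Three parameters remain: the coupling $k$, the beam friction $d$ and the mismatch $\delta$. We find all locked states in closed form and show that APS outlives IPS for every coupling and every positive friction. For $4k^2<(1-2d)^3$ we prove that almost every motion ends in APS throughout an explicit window of mismatch, both edges of which are sharp. At strong coupling we calculate the basins themselves. For clocks released from rest at moderate angles, the probability of APS rises as $1/2+|\delta|/4k$ and drops abruptly at $|\delta|=kd$, where a beating state appears. It stays below $3/4$ for every mismatch. Mismatch therefore guarantees Huygens' sympathy at moderate coupling, and cannot do so at strong coupling.
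\end{abstract}
\maketitle

\section{INTRODUCTION}

Synchronization results from a competition between coupling and frequency mismatch~\cite{PRK}. When a pair of oscillators has several locked states, the mismatch plays a second role, since it may remove one state before another. This is familiar from scalar phase equations with two harmonics, such as the detuned Haken--Kelso--Bunz equation~\cite{HKB}. Once the coupling is comparable to the amplitude relaxation rate, however, the amplitudes must be retained~\cite{AEK,Millan}. The locked states may then coexist with other attractors, and their local stability no longer predicts the outcome of an experiment.

Huygens' clocks are the classical example. Korteweg argued that friction in the support drains the in-phase mode~\cite{Korteweg}, and Bennett \emph{et al.} developed this picture and reproduced anti-phase synchronization (APS)~\cite{Bennett}. Pantaleone found that metronomes on a free base prefer in-phase synchronization (IPS)~\cite{Pantaleone}. Czolczynski, Kapitaniak and co-workers obtained approximate amplitudes and phase shifts from energy balances~\cite{Czolczynski}. For identical clocks, local stability conditions were derived by Jovanovic and Koshkin~\cite{JK}, by Goldsztein, Nadeau and Strogatz~\cite{GNS}, and by Kato and Kori~\cite{KK}. Yi \emph{et al.} found numerically that APS of unequal pendulums can coexist with an unlocked state~\cite{Yi}. Recently Buescu and Oliveira proved global locking results for detuned oscillators under sufficiently weak impulsive coupling, in terms of a first-order phase balance~\cite{BO}. For the clocks studied below, the first-order balance has only one stable state, so the competition between APS and IPS lies beyond it.

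The work closest to ours is that of Yang \emph{et al.}~\cite{Yang}. By detuning two metronomes they raised the frequency of APS from $49\%$ to $98\%$. In their simulations the basin of APS grows with the mismatch, fills the scanned region, and finally vanishes. No formula for these thresholds or basins was given. When does a mismatch really make APS certain?

In the present work we answer this question in two regimes. We obtain the locking thresholds in closed form, prove almost global convergence to APS on an explicit region of finite coupling, and calculate the probabilities of all outcomes at strong coupling. To our knowledge, neither a sharp global window nor an exact basin law was previously available for detuned clocks on a damped beam. The basin law also shows that the scenario of Ref.~\cite{Yang} is not universal.

\section{Model and main results}

The model of Ref.~\cite{Yang} consists of two pendulums of mass $m$ and lengths $l_{1,2}$ on a beam of mass $M$:
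\begin{equation}\label{mech}
\begin{split}
&ml_j^2\ddot\phi_j+ml_j\ddot x\cos\phi_j+c_\phi\dot\phi_j+mgl_j\sin\phi_j=D_j,\\
&(M+2m)\ddot x+c_x\dot x+k_xx+m\frac{d^2}{dt^2}\big(l_1\sin\phi_1+l_2\sin\phi_2\big)=0.
\end{split}
\end{equation}
The escapement torque is $D_j=\pm D$ when $0<\pm\phi_j<\gamma_N$ and $\pm\dot\phi_j>0$, and zero otherwise. Let $l=(l_1+l_2)/2$, $\omega=\sqrt{g/l}$, $\omega_j=\sqrt{g/l_j}$, and
\[
\varepsilon=\frac{m}{M+2m},\qquad \Gamma=\frac{c_x}{(M+2m)\omega},\qquad \kappa=\frac{k_x}{(M+2m)\omega^2}.
\]
We take $c_\phi,c_x>0$ and a soft support, $0<\kappa<1$. The dimensionless energy decay rate $\sigma$ of one pendulum, and the amplitude $A$ at which the escapement balances it, are
\[
\sigma=\frac{c_\phi}{ml^2\omega}+\frac{\varepsilon\Gamma}{(1-\kappa)^2+\Gamma^2},\qquad A^2=\frac{2D\gamma_N}{\pi\sigma mgl}.
\]
The coupling $k>0$, the friction $0<d<1$ and the mismatch $\delta$ are defined by
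\begin{equation}
k+id=\frac{\varepsilon}{\sigma(1-\kappa-i\Gamma)},\qquad \delta=\frac{\omega_1-\omega_2}{\sigma\omega}.
\end{equation}
Thus $d$ is the share of the damping that comes from the beam. We label the clocks so that $\delta\geq0$.

Write $\phi_j=A\,{\rm Re}(z_je^{i\omega t})$ and $I_j=|z_j|^2$. For small $\sigma$, averaging (see Appendix) gives, up to a common rotation,
\begin{equation}\label{slow}
2z_{1,2}'=\big[\pm i\delta-1+2iW(I_{1,2})\big]z_{1,2}+\frac{1}{\bar z_{1,2}}+(ik-d)z_{2,1}.
\end{equation}
The prime on a dynamical variable denotes the derivative with respect to $\tau=\sigma\omega t$, and
\[
W(I)=-\frac{\eta I}{16}-\frac{\gamma}{2I\big(\sqrt I+\sqrt{I-\gamma^2}\big)},\qquad \eta=\frac{A^2}{\sigma},\quad \gamma=\frac{\gamma_N}{A}.
\]
The term $1/\bar z_j$ expresses that the escapement supplies a fixed energy per swing. The frequency shift $W$ vanishes for small swings and short pulses, $\eta,\gamma\to0$. We call clocks with $W=0$ \emph{ideal}, and the three results below concern such clocks.

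Let $\chi=\arg z_1-\arg z_2-\pi$ be the deviation from anti-phase. A locked state has constant $(I_1,I_2,\chi)$, and we call it stable if all its eigenvalues have negative real part. A motion ends in APS if $\cos\chi>0$ at all late times, in IPS if $\cos\chi<0$ at all late times, and in non-synchronization if $|\chi|\to\infty$. As in Ref.~\cite{Yang}, the clocks are released from rest at independent uniform angles, so that $z(0)$ is real and uniform in a square $[-R,R]^2$. The probabilities of the three outcomes are $p_{aps}$, $p_{ips}$ and $p_{nsy}$. Define
\begin{equation}\label{F}
F(\chi)=k^2\sin\chi\cos\chi+d\sin\chi\sqrt{1+k^2\sin^2\chi},
\end{equation}
\begin{equation}\label{thr}
\delta_{a,b}=\max_{0\le y\le1}\sqrt y\,\Big(k^2\sqrt{1-y}\mp d\sqrt{1+k^2y}\Big).
\end{equation}
Note that $0\le\delta_a<k^2/2<\delta_b$, and that $\delta_a>0$ exactly when $d<k^2$.

\medskip\noindent\textbf{Result 1 (any coupling).} \emph{The locked states correspond one to one to the roots of $F(\chi)=\delta$. For $\delta<\delta_b$ there is exactly one stable APS state, and for $\delta>\delta_b$ there is no locked state. A stable IPS state requires $\delta<\delta_a$, and for $k\le1$ this is also sufficient. For $\delta_a<\delta<\delta_b$, every locked state other than the stable APS state has a positive eigenvalue.}

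\medskip\noindent\textbf{Result 2 (moderate coupling).} \emph{Suppose that}
\begin{equation}\label{region}
4k^2<(1-2d)^3 .
\end{equation}
\emph{Then every motion with $z_1z_2\neq0$ converges to a locked state if $\delta\le\delta_b$, and has $\chi\to\infty$ if $\delta>\delta_b$. For $\delta_a<\delta<\delta_b$ the stable APS state attracts almost every initial state, and $p_{aps}=1$ for every $R$. For $\delta<\delta_a$ the IPS state attracts an open set, and $p_{ips}>0$ if $R\ge1$.}

\medskip\noindent\textbf{Result 3 (strong coupling).} \emph{Fix $d$ and $R$ with $R\le1$ and $2dR^2\le1$. Let $k\to\infty$ with $\delta/k\to\xi\in[0,\infty]$. Put $H=1/2-\xi/4$ for $\xi\le1$ and $H=1/(4\xi)$ for $\xi\ge1$. Then}
\begin{equation}\label{law}
(p_{aps},p_{ips},p_{nsy})\to
\begin{cases}
\big(\tfrac12+\tfrac\xi4,\ \tfrac12-\tfrac\xi4,\ 0\big),&\xi<d,\\[2pt]
(H,\ H,\ 1-2H),&\xi>d.
\end{cases}
\end{equation}
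\emph{The first line does not need $R\le1$. Moreover,}
\begin{equation}\label{ceiling}
\lim_{k\to\infty}\ \sup_\delta\ p_{aps}=\frac12+\frac d4<\frac34 .
\end{equation}

\medskip
The Appendix shows that these statements about probabilities also hold for the mechanical equations (\ref{mech}), in the limit $\sigma\to0$ followed by $\eta,\gamma\to0$.

\section{Theoretical study}

\subsection{Locked states}

Why should a mismatch distinguish APS from IPS? We first determine the locked states. Put $s=\sin\chi$, $c=\cos\chi$, and
\[
P=\sqrt{I_1I_2},\qquad q=\frac{I_2-I_1}{2P},\qquad C=\frac{I_1+I_2}{2P}=\sqrt{1+q^2}.
\]
Equation (\ref{slow}) becomes
\begin{equation}\label{polar}
\begin{split}
I_{1,2}'&=1-I_{1,2}+P(dc\mp ks),\\
\chi'&=\delta-kqc-dCs+W(I_1)-W(I_2).
\end{split}
\end{equation}
In a locked state, the difference and the sum of the amplitude equations give $q=ks$ and $P(C-dc)=1$. The locked states are therefore exactly
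\begin{equation}\label{locked}
I_{1,2}=\frac{C\mp ks}{C-dc},\qquad C=\sqrt{1+k^2s^2},\qquad \delta=F(\chi)+W(I_2)-W(I_1).
\end{equation}

For the rest of this section $W=0$. Since $(I_1+I_2)'\le2-(1-d)(I_1+I_2)$, and $I_j'\to1$ as $I_j\to0$, every solution exists for all $\tau>0$ with bounded positive amplitudes. We introduce $G=2/(I_1+I_2)$ and measure the departure from the two amplitude balances by
\[
u=q-ks,\qquad h=1-\frac{dc}{C}-G .
\]
Differentiating $G$ and $q/C=G(I_2-I_1)/2$ along Eq.~(\ref{polar}) gives
\begin{equation}\label{Gq}
G'=Gh,\qquad q'=C^2(-u+qh)=C^2\Big(ks-\frac{dcq}{C}-Gq\Big).
\end{equation}
It follows that
\begin{equation}\label{err}
\begin{split}
\chi'&=\delta-F(\chi)-Bu,\\
u'&=C^2(-u+qh)-kc\,\chi',\\
h'&=-\Big(G-\frac{dcq^2}{C}\Big)h-\frac{dcq}{C}\,u+\frac{ds}{C}\,\chi' .
\end{split}
\end{equation}
Here, by the mean value theorem, $B=kc+ds\,\tilde q/\sqrt{1+\tilde q^2}$ for some $\tilde q$ between $q$ and $ks$.

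At a locked state $u=h=0$, $B=k(Cc+ds^2)/C$ and $G-dcq^2/C=1-dcC$. Linearizing Eq.~(\ref{err}) and eliminating $u$ and $h$ gives the characteristic polynomial
\[
(\lambda+F')(\lambda+1)(\lambda+C^2-dcC)-kB\lambda\,[c(\lambda+1)-dC],
\]
where
\begin{equation}\label{Fp}
F'=\frac{dF}{d\chi}=k^2(1-2s^2)+\frac{dc\,(1+2k^2s^2)}{\sqrt{1+k^2s^2}} .
\end{equation}
Because $F'+C^2-dcC-kcB=1$, the polynomial equals
\begin{equation}
(\lambda+1)(\lambda^2+\lambda+a)+b\lambda,\qquad a=C(C-dc)F',\quad b=dk^2(Cc+ds^2).
\end{equation}
If $F'<0$, it has a positive root. By the Routh--Hurwitz criterion, the state is stable exactly when $a>0$ and $2+a+2b>0$. We have $b>0$ when $c>0$. When $k\le1$ we have $b>-1$, because $C|c|\le1$. In both cases stability is equivalent to $F'>0$.

It remains to find where $F$ increases. At $c=0$, $F'=-k^2$. Otherwise $F'$ has the sign of $Z(s^2)+d\,{\rm sgn}\,c$, with
\[
Z(y)=\frac{k^2(1-2y)\sqrt{1+k^2y}}{(1+2k^2y)\sqrt{1-y}} .
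\]
For $y<1/2$ the positive factors $(1-2y)/\sqrt{1-y}$ and $\sqrt{1+k^2y}/(1+2k^2y)$ decrease. For $y>1/2$ the positive factors $(2y-1)/(1+2k^2y)$ and $\sqrt{(1+k^2y)/(1-y)}$ increase. Hence $Z$ decreases strictly from $k^2$ to $-\infty$.

So $F'>0$ on one arc centered at $\chi=0$ and contained in $c>0$, along which $F$ runs from $-\delta_b$ to $\delta_b$. If $d<k^2$, then $F'>0$ also on one arc centered at $\chi=\pi$ and contained in $c<0$, along which $F$ runs from $-\delta_a$ to $\delta_a$. The second arc shrinks to a point at $d=k^2$. Outside the closures of these arcs $F'<0$. This proves Result 1.

\subsection{Global convergence at moderate coupling}

We next exclude all other attractors. The strategy of combining invariant cones with a Lyapunov function on the unwrapped phase comes from Leonov's theory of pendulum-like systems~\cite{Leonov}. The variables $u$ and $h$ allow it to be applied here up to the exact locking threshold.

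Put $Q=1/2-d$ and $\Lambda=k^2+d+Q/2$. Condition (\ref{region}) reads $k^2<2Q^3$, and it implies
\[
\sqrt{k^2+d^2Q^2}<(1-d)Q,\qquad \Lambda<\tfrac12-dQ(1+2Q).
\]
We can therefore choose $G_0$ slightly below $1-d$ so that
\begin{equation}\label{G0}
\sqrt{k^2+d^2Q^2}<G_0Q,\qquad G_0-dQ^2-\Lambda>Q .
\end{equation}
By Eq.~(\ref{Gq}), $G$ enters $[G_0,2]$ and stays there. After that, $|q|'\le C^2\big(\sqrt{k^2+d^2q^2}-G_0|q|\big)$, which is negative and bounded away from zero for $|q|\ge Q$. Every motion thus enters the set
\[
U=\{G_0\le G\le2,\ |q|\le Q\},
\]
on whose boundary the flow points inward. In $U$ we have $|B|<Q$ and $1\le C^2\le5/4$. Also $|F'|\le k^2+d$, by Eq.~(\ref{Fp}) and the inequality
\[
\frac{(1-s^2)(1+2k^2s^2)^2}{1+k^2s^2}\le(1-s^2)(1+4k^2s^2)\le1 .
\]

\emph{The phase cannot slip indefinitely when $\delta\le\delta_b$.} Regard $\chi$ as a real variable. Let $\chi_*$ be any root of $F=\delta$, put $\Delta=|\chi-\chi_*|$, and consider the double cone
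\begin{equation}\label{cone}
|u|<\frac\Delta2,\qquad |h|<\beta\Delta,\qquad \beta=\frac{d(1+Q)}{2Q}.
\end{equation}
On its closure in $U$, Eq.~(\ref{err}) gives $|\chi'|\le\Lambda\Delta$. On the face $|h|=\beta\Delta>0$, Eq.~(\ref{G0}) and $\Lambda<1/2$ give
\[
\frac{(|h|-\beta\Delta)'}{\Delta}\le-(G_0-dQ^2-\Lambda)\beta+\frac{dQ}{2}+d\Lambda<-Q\beta+\frac{d(1+Q)}2=0 .
\]
On the face $|u|=\Delta/2>0$, using $Q\beta<1/2$ and $C\ge1$,
\[
\frac{(|u|-\Delta/2)'}{\Delta}\le-\frac12+Q\beta+\Big(k+\frac12\Big)\Lambda<\frac{k-(1-d)Q}{2}<0 .
\]
The apex is an equilibrium and cannot be reached in finite time. A motion inside the cone therefore stays there, and its phase never crosses $\chi_*$. Every point of $U$ lies in the cones of both roots $\chi_*\pm2\pi n$ once $n$ is large. Hence $\chi$ is bounded.

\emph{A motion with bounded phase locks.} For any $\delta$, let
\begin{equation}
V=\int_0^\chi[F(\chi_1)-\delta]\,d\chi_1+\frac{u^2+h^2}{2}.
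\end{equation}
In $U$ we have $F-\delta=-\chi'-Bu$ and $G_0-dQ^2>Q+d=1/2$. Equation (\ref{err}) then gives
\[
V'\le-\chi'^2-u^2-\frac{h^2}{2}+(Q+k)|u\chi'|+Q\Big(\frac54+d\Big)|uh|+d|h\chi'| .
\]
Here $Q+k<1$, $Q(5/4+d)\le5/8-3d/4$ and $d<1/2$. Bounding each product by half the sum of the squares, we obtain
\begin{equation}\label{lyap}
V'\le-\tfrac18\big(\chi'^2+u^2+h^2\big).
\end{equation}
For $\delta\le\delta_b$ the motion is bounded and the roots of $F=\delta$ are isolated. By LaSalle's principle it converges to a single locked state. For $\delta>\delta_b$ we have $\chi'+Bu\ge\delta-\delta_b$, so $V$ decreases at a rate bounded away from zero. As $u$ and $h$ are bounded, $\chi\to\infty$ at least linearly, uniformly in $U$.

\emph{APS has probability one in the window.} By the center-stable manifold theorem, the points attracted to an equilibrium with a positive eigenvalue form a set of zero volume~\cite{Shub}. Result 1 thus shows that for $\delta_a<\delta<\delta_b$ almost every state converges to the stable APS state.

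The releases from rest need one more step, since they fill only the surfaces $\chi=0,\pi$. There $\chi'=\delta\mp kq$, so the flow crosses each surface transversally except along one ray. An exceptional set of positive area would sweep out an exceptional set of positive volume. Hence $p_{aps}=1$.

Finally, let $\delta<\delta_a$, so that IPS is stable by Result 1. The release $z_1=z_2=(1+d)^{-1/2}$ lies in the interior of $U$ and has $\chi=\pi$, $u=h=0$. For $\delta=0$ it is the IPS state itself. For $\delta>0$, it and all nearby releases lie in the cones of the two roots adjacent to $\pi$, and must converge to one of them. The upper root is the stable IPS state, and the lower one has $F'<0$. So $p_{ips}>0$ for $R\ge1$, and Result 2 is proved.

\subsection{Attracting basins at strong coupling}

We now turn to large $k$, where the motion can be averaged a second time, over the beat between the normal modes. Such a second averaging has been used for van der Pol oscillators~\cite{SG}. For the present escapement it leads to piecewise linear equations.

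Define $\alpha\in(0,\pi/4]$ by $\cot2\alpha=\delta/k$, put $S=\sin2\alpha$, and write
\[
z_1=\zeta_+\cos\alpha-\zeta_-\sin\alpha,\qquad z_2=\zeta_+\sin\alpha+\zeta_-\cos\alpha .
\]
The terms of Eq.~(\ref{slow}) containing $k$ and $\delta$ rotate the in-phase mode $\zeta_+$ and the anti-phase mode $\zeta_-$ at rates $\pm\Omega/2$, with $\Omega=\sqrt{k^2+\delta^2}$. They do not change the energies $n_\pm=|\zeta_\pm|^2$.

The mean of $v_1/(v_1+v_2e^{i\vartheta})$ over $\vartheta$ is $1$ if $|v_1|>|v_2|$ and $0$ if $|v_1|<|v_2|$, as the geometric series shows. Each escapement therefore gives all its power to the mode that dominates its own pendulum. With $\rho=n_-/n_+$ and $\mu_\pm=1\pm dS$, the averaged equations are
\begin{equation}\label{modes}
n_\pm'=\nu_\pm-\mu_\pm n_\pm,\qquad
(\nu_+,\nu_-)=
\begin{cases}
(2,0),&\rho<\tan^2\alpha,\\
(1,1),&\tan^2\alpha<\rho<\cot^2\alpha,\\
(0,2),&\rho>\cot^2\alpha .
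\end{cases}
\end{equation}
We call these the lower, middle and upper sectors. We first solve Eq.~(\ref{modes}) with $\cot2\alpha=\xi$, and then justify its use.

In the upper sector $(\ln\rho)'=2dS+2/n_->0$. The motion stays there and tends to the APS point $(n_+,n_-)=(0,2/\mu_-)$. In the lower sector
\[
n_+\le\max\{2R^2,2/\mu_+\}\le\frac1{dS},
\]
so $(\ln\rho)'=2dS-2/n_+\le0$. The motion stays there and tends to the IPS point $(2/\mu_+,0)$.

For $\xi=0$ the middle sector is empty, and for $\xi=\infty$ it is the whole open quadrant. Let $0<\xi<\infty$. A motion in the middle sector cannot reach the lower edge, where $(\ln\rho)'=2dS+1/n_--1/n_+>0$. The upper edge is the zero set of $L=n_-\sin^2\alpha-n_+\cos^2\alpha$. In the middle sector $L<0$ and
\begin{equation}\label{L}
L'+\mu_-L=2dS\,n_+\cos^2\alpha-\xi S .
\end{equation}
The right side tends monotonically to $S(d-\xi)/\mu_+$.

If $\xi<d$, the right side is either always positive or changes sign once, from negative to positive. So $L$ reaches zero in finite time, and does so with $L'>0$. On the other side of the edge $L'$ is larger by $1$. The motion crosses transversally and ends in APS.

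If $\xi>d$, put $N=n_++n_-$. In the middle sector $n_--n_+\le\xi SN$, so $N'\le2-(1-d\xi S^2)N$. Since $N(0)\le2R^2\le2$,
\[
N\le\frac{2}{1-d\xi S^2}<\frac{2}{1-\xi^2S^2}=\frac2{S^2}.
\]
At $L=0$, Eq.~(\ref{L}) would give $L'=dS^3N/2-\xi S<S(d-\xi)<0$, so the edge is never reached. The motion tends to the interior point $(1/\mu_+,1/\mu_-)$, as it also does for $\xi=\infty$. There the two pendulums are dominated by different modes, and $\chi$ advances at mean rate $\Omega+O(1)$. This is the beating state.

A release with polar angle $\varphi$ in the real $(z_1,z_2)$ plane has $\rho=\tan^2(\varphi-\alpha)$. Modulo $\pi$, the lower sector is $0<\varphi<2\alpha$ and the upper sector is $\pi/2<\varphi<\pi/2+2\alpha$. Each covers the fraction $H$ of the square. This gives the values in Eq.~(\ref{law}).

We finally justify the averaging. Write the exact equation for $n=(n_+,n_-)$ as $n'=w(z)$, and let $\bar w$ be the mean of $w$ over the relative phase of the modes. On compact subsets of the open sectors $z_1z_2\ne0$, so $w-\bar w$ is the derivative of a smooth function with respect to that phase. One integration by parts and Gronwall's inequality show that $n$ follows Eq.~(\ref{modes}) with error $O(1/\Omega)$ over fixed times.

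A small closed box around any of the three limit points is thus mapped into its own interior after a fixed time, once $\Omega$ is large. A motion that enters the box has the corresponding outcome for all later time. These estimates are stable under small changes of $\alpha$. They settle all cases except the crossing for $0<\xi<d$, during which one amplitude can come close to zero.

For the crossing we average in measure, following the idea of Anosov and Kasuga~\cite{LM}. Restrict the releases to a compact part of the middle sector. Give each a uniformly random common phase, and advance it by a uniformly random time in $[0,1/\Omega]$. This does not alter its outcome. On this short interval the flow is $C^1$-close to the rotation of the modes, so the new ensemble has a density in $\mathbb C^2$ bounded independently of $\Omega$.

The planar field $1/\bar z_j$ is divergence free away from zero, so Eq.~(\ref{slow}) has divergence $-2$. Up to any fixed time $T$ the density therefore stays uniformly bounded. It is supported in a fixed ball, on which $1/|z_j|$, and hence $w$, is integrable.

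Approximate $w$ in $L^1$ of this ball by a smooth function $w_0$ that is invariant under the common phase. Then $\bar w_0$ approximates $\bar w$ at least as well. By the density bound, both replacements change the time integrals by an arbitrarily small amount in the mean, uniformly in $\Omega$. For $w_0-\bar w_0$, integration by parts bounds the time integral by a constant times
\[
\frac1\Omega\Big[1+\int_0^T\big(|z_1|^{-1}+|z_2|^{-1}\big)d\tau\Big],
\]
whose mean is $O(1/\Omega)$. Consequently
\[
\sup_{\tau\le T}\Big|n(\tau)-n(0)-\int_0^\tau\bar w\,d\tau_1\Big|\to0\quad\text{in probability}.
\]
A motion for which this error is small follows Eq.~(\ref{modes}) to the neighborhood of the crossing point. There both one-sided averaged fields increase $L$ at a rate bounded below. The motion thus passes into a compact part of the upper sector, where the smooth estimate applies again. Exhausting the middle sector by compact sets proves Eq.~(\ref{law}).

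At $\xi=d$ the lower sector still ends in IPS, so $\limsup p_{aps}\le1/2+d/4$. Every sequence of ratios $\delta/k$ has a subsequence converging in $[0,\infty]$, which gives the upper bound in Eq.~(\ref{ceiling}). Letting $\xi$ increase to $d$ gives the lower bound. This proves Result 3.

\section{Discussions and conclusion}

Equation (\ref{F}) identifies the mechanism of the effect. Its first term comes from the exchange of energy between the pendulums, and holds APS and IPS equally well. Its second term comes from beam friction, and strengthens APS while weakening IPS. The mismatch loads both locks equally, and the weaker one breaks first. For ideal clocks the friction is indispensable. At $d=0$ the map $(z_1,z_2)\mapsto(\bar z_2,-\bar z_1)$ preserves Eq.~(\ref{slow}) and the release ensemble and shifts $\chi$ by $\pi$, so $p_{aps}=p_{ips}$ for every mismatch.

The window of Result 2 can be wide. For $k=1/3$ and $d=1/18$, identical clocks are bistable, and Eq.~(\ref{thr}) gives $\delta_a\approx0.020$ and $\delta_b\approx0.099$. At fixed $k$, more friction lowers $\delta_a$ and raises $\delta_b$. If APS is accepted only within a tolerance $\Delta\phi<\pi/4$, the upper edge moves to $F(\Delta\phi)$ while the basin below it is unchanged. This accounts for the trade-off between probability and precision reported in Ref.~\cite{Yang}.

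Equation (\ref{locked}) also holds for non-ideal clocks, and can be compared with the simulations of Ref.~\cite{Yang} without fitting. Their parameters give $k\approx1.08$, $d\approx0.051$, $\gamma\approx0.41$, $\eta\approx0.58$ and $\sigma\omega/2\pi\approx0.109$ Hz. The function $F+W(I_2)-W(I_1)$ then has maxima of about $0.26$ near $\chi=\pi+0.5$ and about $1.15$ near $\chi=1.15$. The IPS and APS branches thus end at about $0.028$ Hz and $0.13$ Hz. The unlocking values reported there are $0.03$ Hz and $0.14$ Hz. Ideal clocks would give $0.059$ Hz and $0.069$ Hz, so in that example the finite escapement angle supplies most of the width.

This comparison locates only the ends of the branches. That parameter set lies outside Results 2 and 3. We have not determined the basins between the region (\ref{region}) and the strong-coupling limit, nor for appreciable $W$.

In summary, a mismatch between $\delta_a$ and $\delta_b$ leaves APS as the only stable locked state of ideal clocks at any coupling. At moderate coupling this makes APS certain. At strong coupling a beating state appears at $\delta\approx kd$, long before the IPS branch ends at $\delta\approx k^2/2$, and no mismatch makes APS certain.

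As for Huygens, a deliberate mismatch would have secured his sympathy if his clocks satisfied Eq.~(\ref{region}) with $d<k^2$. With $d>k^2$ it would have been unnecessary, since then $F'(\pi)<0$ and the proof of Result 2 gives $p_{aps}=1$ already at $\delta=0$. The reliability of his observation therefore does not by itself show that he detuned his clocks.

\appendix*
\section{Method for connecting the slow flow to the mechanical model}

We first derive Eq.~(\ref{slow}) with an error estimate, since the torque is discontinuous. A related slow flow for identical clocks with impulsive escapements is derived in Ref.~\cite{GNS}. Let $\sigma\to0$ with $k,d,\delta,\Gamma,\kappa,\eta,\gamma$ fixed. Then $\varepsilon$, $A^2$ and $l_j/l-1$ are $O(\sigma)$. Measure time in units of $1/\omega$, and put
\[
\phi_j=A\theta_j,\qquad x=\varepsilon lAX,\qquad z_j=(\theta_j-i\dot\theta_j)e^{-it},
\]
so that $\dot z_j=-i(\ddot\theta_j+\theta_j)e^{-it}$. The following estimates are uniform as long as $z$ remains in a fixed compact set on which $|z_j|>\gamma$.

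With $\Sigma=\sum_j(l_j/l)\sin(A\theta_j)/A$, the variable $Y=X+\Sigma$ obeys the stable linear equation $\ddot Y+\Gamma\dot Y+\kappa Y=\Gamma\dot\Sigma+\kappa\Sigma$. Hence $X$ and $\dot X$ are bounded. Solving Eq.~(\ref{mech}) for the accelerations gives
\[
\begin{split}
&\ddot\theta_j+\theta_j=\sigma\Big[\mp\delta\theta_j-(1-d)\dot\theta_j+\frac\eta6\theta_j^3+\frac{\pi}{2\gamma}\frac{D_j}{D}\Big]-\varepsilon\ddot X+O(\sigma^2),\\
&\ddot X+\Gamma\dot X+\kappa X=\theta_1+\theta_2+O(\sigma),
\end{split}
\]
with the upper sign for $j=1$. In particular $\dot z=O(\sigma)$. The deviation of $(X,\dot X)$ from its harmonic response then obeys a stable linear system forced at order $\sigma$. So, for some $t_0>0$,
\[
\ddot X=-{\rm Re}\,\frac{(z_1+z_2)e^{it}}{\kappa-1+i\Gamma}+O(\sigma+e^{-t/t_0}).
\]

During one period, $\theta_j$ and $\dot\theta_j$ are within $O(\sigma)$ of a sinusoid and its derivative. The sinusoid crosses $0$ and $\pm\gamma$ transversally, so the switching times are accurate to $O(\sigma)$. Each of the two pulses lasts $t_*=\arcsin(\gamma/|z_j|)$ and, up to $O(\sigma^2)$, adds to $z_j$
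\[
\frac{\pi\sigma}{2\gamma}\frac{z_j}{|z_j|}\int_0^{t_*}e^{-it}dt=\frac{\pi\sigma}{2\bar z_j}\Big(1-i\tan\frac{t_*}2\Big).
\]
The remaining terms add $\pi\sigma\big[(\pm i\delta-1+d-i\eta I_j/8)z_j+(ik-d)(z_1+z_2)\big]$ per period. Therefore
\[
z(t+2\pi)-z(t)=2\pi\sigma\big[v(z(t))+O(\sigma+e^{-t/t_0})\big],
\]
where $v$ is the field of Eq.~(\ref{slow}) plus the common rotation $ikz/2$. By the discrete Gronwall inequality, $(I_1,I_2,\chi)$ follows Eq.~(\ref{polar}) with error $O(\sigma)$ over any fixed interval of $\tau$, from any starting time. Setting $W=0$ adds an error $O(\eta+\gamma)$.

We then pass to infinite times. Call a compact set $K$ in $(I_1,I_2,\chi\bmod2\pi)$ a \emph{trap} if the ideal flow maps it into its interior after some time $T$, and if, for all orbits from $K$ during that time, either $\cos\chi$ keeps one strict sign or $\chi$ gains more than $1$. Small closed balls around stable locked states are traps. So is $U$ for $\delta>\delta_b$, and so are the boxes used for Result 3.

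These properties survive small uniform errors. Restarting the finite-time estimate after each interval $T$, we see that a mechanical motion which enters a trap keeps the corresponding outcome forever. Hence a release whose ideal orbit enters the interior of a trap has the same outcome in Eq.~(\ref{mech}), once $\eta,\gamma$ and then $\sigma$ are small enough. By Fatou's lemma, the lower limit of each mechanical probability is at least the measure of the releases trapped with that outcome. This carries over $p_{ips}>0$ and the bound on $p_{aps}$. Where Results 2 and 3 give values for the probabilities, the trapped measures add up to one (in Result 3, as $k\to\infty$), so the values carry over as well.

\begin{thebibliography}{99}
\bibitem{PRK} A. Pikovsky, M. Rosenblum, and J. Kurths, \emph{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, 2001).
\bibitem{HKB} A. Fuchs, V. K. Jirsa, H. Haken, and J. A. S. Kelso, Biol. Cybern. \textbf{74}, 21 (1996).
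\bibitem{AEK} D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D \textbf{41}, 403 (1990).
\bibitem{Millan} A. P. Mill\'an, D. Poyato, D. N. Reynolds, and F. Tudisco, arXiv:2510.05243.
\bibitem{Korteweg} D. J. Korteweg, Arch. N\'eerl. Sci. Exactes Nat., S\'er. II \textbf{11}, 273 (1906).
\bibitem{Bennett} M. Bennett, M. F. Schatz, H. Rockwood, and K. Wiesenfeld, Proc. R. Soc. Lond. A \textbf{458}, 563 (2002).
\bibitem{Pantaleone} J. Pantaleone, Am. J. Phys. \textbf{70}, 992 (2002).
\bibitem{Czolczynski} K. Czolczynski, P. Perlikowski, A. Stefanski, and T. Kapitaniak, Chaos \textbf{21}, 023129 (2011); T. Kapitaniak, K. Czolczynski, P. Perlikowski, and A. Stefanski, J. Theor. Appl. Mech. \textbf{50}, 729 (2012).
\bibitem{JK} V. Jovanovic and S. Koshkin, arXiv:1112.4545.
\bibitem{GNS} G. H. Goldsztein, A. N. Nadeau, and S. H. Strogatz, Chaos \textbf{31}, 023109 (2021); arXiv:2008.02947.
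\bibitem{KK} Y. Kato and H. Kori, arXiv:2311.07336.
\bibitem{Yi} I. G. Yi, H. K. Lee, S. H. Jeon, and B. J. Kim, arXiv:1107.2491.
\bibitem{BO} J. Buescu and H. M. Oliveira, arXiv:2610.15686.
\bibitem{Yang} J. Yang, Y. Wang, Y. Yu, J. Xiao, and X. Wang, \emph{Huygens' synchronization experiment revisited: Luck or skill?}, arXiv:1805.05070.
\bibitem{Leonov} G. A. Leonov, D. V. Ponomarenko, and V. B. Smirnova, \emph{Frequency-Domain Methods for Nonlinear Analysis} (World Scientific, 1996).
\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987).
\bibitem{SG} I. B. Shiroky and O. V. Gendelman, arXiv:2008.13451.
\bibitem{LM} P. Lochak and C. Meunier, \emph{Multiphase Averaging for Classical Systems} (Springer, 1988).
\end{thebibliography}

\end{document}
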